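\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{Int}

\title{Sharp Length Estimates for Trajectories on Convex Flat Cone Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider unit area convex flat cone spheres with $n$ singularities and curvature gap at least $\delta$. For $\delta\le 1/8$ and all $n$ and $L$, we show that the largest self-intersection number of a trajectory of length at most $L$ is $n+1/\delta+nL^2/\delta$, up to absolute constant factors. The coefficient in Fu's uniform lower bound for lengths, which was superexponentially small in $n$, thus improves to the optimal order $\sqrt{\delta/n}$. The estimate follows from an inequality that holds on every convex flat cone sphere, with no assumption on the gap. We also prove an upper bound for lengths with coefficient of order $\delta^{-1/2}$, independent of $n$ and optimal for $n\ge4$, and we answer a question of Fu on the extremal coefficients.
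\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Trajectories on convex flat cone spheres}
Two copies of a polygon $P$, glued along the boundary, form a sphere $X_P$ with a flat metric and a cone point at each vertex. Billiard paths in $P$ lift to geodesics of $X_P$; see~\cite{FK}. When the angles of $P$ are irrational multiples of $\pi$, the theory of translation surfaces is not available. One way to study geodesics in this situation is to compare their lengths with their self-intersection numbers, as Basmajian~\cite{Bas} did on hyperbolic surfaces. This paper determines the optimal form of that comparison, up to absolute constants, for convex flat cone spheres.

A \emph{flat cone sphere} $X$ is a sphere with a flat metric and finitely many conical singularities $x_1,\dots,x_n$. If the cone angle at $x_i$ is $2\pi(1-k_i)$, then $k_i$ is the \emph{curvature} of $x_i$, and $\sum k_i=2$. The sphere is \emph{convex} if every $k_i$ is positive. Its \emph{curvature gap}, introduced by Fu and Tahar~\cite{FT}, is
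\[
\min_{I\subset\{1,\dots,n\}}\Big|1-\sum_{i\in I}k_i\Big|.
\]
Always $n\ge3$, and the gap is at most $1/3$; see~\cite[Section~2]{FT}.

A \emph{trajectory} is a geodesic $\gamma$ of finite length $|\gamma|$ with no singularity in its interior. It is a \emph{saddle connection} if both endpoints are singular. A \emph{regular closed geodesic} is a periodic geodesic that avoids the singularities.

\begin{definition}
A \emph{crossing} of a trajectory $\gamma$ is an unordered pair $\{s,t\}$ of interior parameters such that $\gamma(s)=\gamma(t)$ and the vectors $\gamma'(s),\gamma'(t)$ are linearly independent. The \emph{self-intersection number} $\iota(\gamma,\gamma)$ is the number of crossings. For a regular closed geodesic the parameters are taken on a circle.
\end{definition}

The following two theorems are, to our knowledge, the best previous uniform estimates.

\begin{thm}[Fu--Tahar~\cite{FT}]\label{thm:FT}
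On a unit area flat cone sphere with $n$ singularities and curvature gap $\delta>0$, every trajectory satisfies
\[
|\gamma|\le \frac{20n}{\sqrt\pi}\Big(\frac2\delta+\frac1{\sqrt2\,\delta^{3/2}}\Big)\Big((n-1)\sqrt{\iota(\gamma,\gamma)}+1\Big).
\]
At most $(3n-6)2^{20n\delta^{-1}((n-1)\sqrt s+1)}$ saddle connections have $\iota(\gamma,\gamma)\le s$.
\end{thm}

\begin{thm}[Fu~\cite{Fu}]\label{thm:Fu}
On a unit area convex flat cone sphere with $n$ singularities and curvature gap at least $\delta>0$, every trajectory satisfies $c_1\sqrt{\iota(\gamma,\gamma)}-c_2\le|\gamma|$, where
\[
c_1=\frac{9\delta^{3/2}}{144n^2(n-2)}\Big(\frac{\delta^2}{6n}\Big)^{2n-4},\qquad c_2=\frac{81}4\Big(\frac1{54n}\Big)^{2n-4}.
\]
For regular closed geodesics the term $c_2$ can be omitted.
\end{thm}

These estimates underlie the Siegel--Veech theory of convex flat cone spheres in~\cite{Fu25}. Our main result replaces $c_1$ by a coefficient of the optimal order.

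\begin{thm}\label{thm:main}
Let $X$ be a unit area convex flat cone sphere with $n$ singularities and curvature gap at least $\delta>0$. Every trajectory $\gamma$ in $X$ satisfies
\begin{equation}\label{equ:main}
\frac1{14}\sqrt{\frac\delta n}\,\sqrt{\iota(\gamma,\gamma)}-\frac17\Big(3\sqrt\delta+\frac2{\sqrt n}\Big)\le|\gamma|.
\end{equation}
For regular closed geodesics the constant term can be omitted.
\end{thm}

\begin{remark}
Inequality~\eqref{equ:main} is equivalent to
\begin{equation}\label{equ:main2}
\sqrt{\iota(\gamma,\gamma)}\le14\sqrt{n/\delta}\;|\gamma|+6\sqrt n+4/\sqrt\delta .
\end{equation}
Theorem~\ref{thm:Fu} bounds the same quantity by $|\gamma|/c_1+c_2/c_1$, and $c_2/c_1\ge324n^2\delta^{-3/2}$. Thus both terms are improved, and~\eqref{equ:main} is the stronger inequality at every length.
\end{remark}

An example in~\cite{Fu} shows that convexity cannot be dropped. The assumption on the gap, however, can be replaced by the diameter. We deduce Theorem~\ref{thm:main} from the next result, which applies to all convex polyhedra and all doubles of convex polygons.

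\begin{thm}\label{thm:nogap}
Let $X$ be a convex flat cone sphere with $n$ singularities, area $A$ and diameter $D$. Every trajectory $\gamma$ in $X$ satisfies
\[
\iota(\gamma,\gamma)\le34\,n\Big(1+\frac{3D|\gamma|}A\Big)^2+\frac{24D^2}A .
\]
\end{thm}

Fu and Tahar suggested that the correct dependence on $\delta$ in their length bound might be $\delta^{-1/2}$. We confirm this for convex spheres, and we remove the dependence on $n$.

\begin{thm}\label{thm:upper}
Let $X$ be a unit area convex flat cone sphere with curvature gap at least $\delta>0$. Every trajectory $\gamma$ in $X$ satisfies
\[
|\gamma|\le\frac{10}{\sqrt\delta}\sqrt{2\iota(\gamma,\gamma)+1}.
\]
\end{thm}

To discuss optimality, let $X$ range over unit area convex flat cone spheres with $n$ singularities and gap at least $\delta$. Let $I(n,\delta,L)$ be the largest self-intersection number of a trajectory of length at most $L$ on such a sphere. Fu~\cite{Fu} defined
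\[
c^{sc}(n,\delta)=\inf_X\liminf_\gamma\frac{|\gamma|}{\sqrt{\iota(\gamma,\gamma)}},\qquad a^{sc}(n,\delta)=\sup_X\limsup_\gamma\frac{|\gamma|}{\sqrt{\iota(\gamma,\gamma)}},
\]
where $\gamma$ runs over the saddle connections of $X$ and $|\gamma|\to\infty$. He asked how these numbers depend on $n$ and $\delta$, and whether $a^{sc}-c^{sc}\to\infty$ as $\delta\to0$ with $n$ fixed.

\begin{thm}\label{thm:sharp}
Let $n\ge3$ and $0<\delta\le1/8$.
\begin{enumerate}
\item For every $L>0$, the ratio of $I(n,\delta,L)$ to $n+1/\delta+nL^2/\delta$ lies between two positive absolute constants.
\item We have $\frac1{14}\sqrt{\delta/n}\le c^{sc}(n,\delta)\le30\sqrt{\delta/n}$.
\item If $n\ge4$, then $\frac12\delta^{-1/2}\le a^{sc}(n,\delta)\le15\,\delta^{-1/2}$. In contrast, $\frac1{42}\le a^{sc}(3,\delta)\le90$.
\end{enumerate}
In particular, $a^{sc}(n,\delta)-c^{sc}(n,\delta)\to\infty$ as $\delta\to0$ if and only if $n\ge4$.
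\end{thm}

We do not determine the best absolute constants.

\subsection{An application to counting problems}
Let $N^{sc}(X,R)$ be the number of saddle connections of length at most $R$. In the bound for it in~\cite{Fu}, the exponent contains the factor $1/c_1$. We obtain an exponent that is polynomial in $n$ and $1/\delta$.

\begin{cor}
For $X$ as in Theorem~\ref{thm:main},
\[
N^{sc}(X,R)\le(3n-6)\,2^{\,n^{5/2}\delta^{-3/2}(280R+120)}.
\]
\end{cor}

Indeed, by~\eqref{equ:main2} one may take $\sqrt s=\sqrt{n/\delta}\,(14R+6)$ in Theorem~\ref{thm:FT}.

\subsection{Proof strategy}
Theorem~\ref{thm:Fu} is proved through a thick-and-thin decomposition of the moduli space, and a factor is lost at each codimension. We work on a single surface instead.

We choose a point $q$ at random and cut $\gamma$ into arcs on which the distance to $q$ is monotone. On average there are at most $2+4D|\gamma|/A$ arcs, regardless of the number of singularities. Two such arcs form a chain of bigons. At most $n$ of these are lenses. The others wind around the surface, and the Gauss--Bonnet formula controls them unless they are short and enclose total angle defect close to $2\pi$. This exceptional case occurs only near two ``tips'' of the surface. We enclose each tip in a deep convex disk and repeat the count there, using the distance to the boundary. The concavity of that distance is the polyhedral form of an observation of Cheeger and Gromoll~\cite{CG}. For other uses of the Gauss--Bonnet formula to restrict self-crossings, see~\cite{Pet}.

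Theorem~\ref{thm:upper} reduces to a bound for simple trajectories. Akopyan and Petrunin~\cite{AP}, following Protasov~\cite{Pro}, showed that a very long simple closed geodesic on a convex surface produces disks of total curvature close to $\pi$ on each of its sides. We use the cut locus to prove a quantitative version of this for arcs.

\subsection{Organization}
Section~\ref{sec:background} contains background and a diameter estimate. Section~\ref{sec:tools} studies monotone arcs and tips. Theorems~\ref{thm:nogap} and~\ref{thm:main} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Section~\ref{sec:sharp} contains the examples and the proof of Theorem~\ref{thm:sharp}.

\section{Convex Flat Cone Spheres}\label{sec:background}

Throughout, $X$ is a convex flat cone sphere with $n$ singularities, area $A$ and diameter $D$. Trajectories have unit speed. Since all cone angles are less than $2\pi$, a locally shortest path has no singularity in its interior. For $V\subset X$ we write
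\[
K(V)=2\pi\sum_{x_i\in V}k_i ,
\]
so that $K(X)=4\pi$. If the gap is at least $\delta$, then $|K(V)-2\pi|\ge2\pi\delta$ for every $V$.

\subsection{Generic trajectories}
A trajectory cannot pass through a point twice with opposite velocities, since its velocity at the middle time would then equal its own negative. If it passes twice with the same velocity, it is periodic. We call a trajectory \emph{generic} if it is part of a non-periodic geodesic $\mathbb R\to X$ that avoids the singularities. All self-intersections of such a geodesic are transverse.

\begin{lemma}\label{lem:generic}
For every trajectory $\gamma$ there are generic trajectories with the same self-intersection number and with length arbitrarily close to $|\gamma|$.
\end{lemma}

\begin{proof}
By compactness $\gamma$ has finitely many crossings. Shorten it slightly so that it keeps all of them, and so that its endpoints are regular and are not transverse self-intersections. Now rotate the initial direction by a small angle. Each crossing persists. Two strands that were tangent are related by a holonomy that is a translation, so they remain parallel and create no crossing. All but countably many directions give a generic trajectory.
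\end{proof}

\subsection{Parallel curves}
By a \emph{disk} we mean a closed topological disk in $X$ whose boundary avoids the singularities and consists of finitely many segments and circular arcs. We use the classical estimate for inner parallel curves; see~\cite{Fia,Har}, and~\cite[Chapter~1]{BZ} for polyhedral surfaces.

\begin{lemma}\label{lem:parallel}
Let $V$ be a disk and let $\rho=\max_{x\in V}d(x,\partial V)$. For almost every $t\in(0,\rho)$, the set $\{x\in V: d(x,\partial V)\ge t\}$ is a finite disjoint union of disks, whose total perimeter $\ell(t)$ satisfies
\[
\ell(t)\le|\partial V|-(2\pi-K(V))\,t .
\]
\end{lemma}

We call these levels $t$, and all levels $t>\rho$, \emph{regular}. By the coarea formula, areas are integrals of $\ell$. Hence
\begin{equation}\label{equ:area}
\Area(V)\le\rho\,|\partial V|-\tfrac12(2\pi-K(V))\rho^2 .
\end{equation}
If $K(V)<2\pi$, maximizing over $\rho$ gives the Fiala--Alexandrov inequality
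\begin{equation}\label{equ:FA}
2(2\pi-K(V))\Area(V)\le|\partial V|^2 .
\end{equation}
As in~\cite{Fu}, we combine~\eqref{equ:FA} with the curvature gap. In the convex case this removes the factor $n+1$ from the diameter bound of~\cite{FT}.

\begin{lemma}\label{lem:diameter}
If the curvature gap is at least $\delta>0$, then $D^2\le2A/(\pi\delta)$.
\end{lemma}

\begin{proof}
Let $p$ be an endpoint of a diameter, and let $a(t)$ be the area of the ball of radius $t$ about $p$. Apply Lemma~\ref{lem:parallel} to complements of small balls about $p$. For almost every $t\in(0,D)$, the set $\{d(p,\cdot)\ge t\}$ is a disjoint union of disks $Y_j$ with total perimeter $a'(t)$.

If $K(Y_j)<2\pi$ for all $j$, then summing~\eqref{equ:FA} gives $a'(t)^2\ge4\pi\delta(A-a(t))$. Otherwise the disk complementary to some $Y_j$ has $K<2\pi$ and contains the ball, so $a'(t)^2\ge4\pi\delta\,a(t)$. Therefore
\[
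D\le\int_0^A\frac{da}{\sqrt{4\pi\delta\min\{a,A-a\}}}=\sqrt{\frac{2A}{\pi\delta}} .\qedhere
\]
\end{proof}

\subsection{Convex faces}
Let $G\subset X$ be a finite connected graph with straight edges that avoids the singularities. The components of $X\setminus G$ are open topological disks, called \emph{faces}. A face $F$ is \emph{convex} if all its corners have angle at most $\pi$. In that case $K(F)\le2\pi$ by the Gauss--Bonnet formula.

\begin{lemma}\label{lem:concave}
Let $F$ be a convex face of $G$ and let $f=d(\cdot,G)$. Near a regular point $z\in F$, the function $f$ is the minimum of finitely many affine functions with unit gradient, one for each shortest path from $z$ to $G$. In particular, $f$ is concave along trajectories in $F$. For $u>0$, the set $F\cap\{f\ge u\}$ is connected or empty.
\end{lemma}

\begin{proof}
A shortest path from $z$ to $G$ cannot end in a corner of angle less than $\pi$. So it ends perpendicularly on a straight part of the boundary of $F$. Unfold a neighborhood of the path into the plane. The distance to this straight part becomes an affine function, and no other shortest path from $z$ is close to the given one. By compactness there are finitely many shortest paths from $z$, and every shortest path from a nearby point is close to one of them. This proves the first two assertions.

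Since the corners are convex, a shortest path between two points of $F$ in the completion of $F$ does not touch the boundary. It is therefore a trajectory, and the last assertion follows from concavity.
\end{proof}

\section{Monotone Arcs and Tips}\label{sec:tools}

In this section $\gamma:[0,L]\to X$ is a generic trajectory, and we set
\[
w=A/D .
\]
If a simple closed curve $c$ bounds a disk $V$, its \emph{defect} is $\tau(c)=|2\pi-K(V)|$. The two sides of $c$ give the same value. A subarc of $\gamma$ is \emph{$f$-monotone} if the function $f$ is strictly monotone along it.

\subsection{Cutting a trajectory into monotone arcs}

\begin{lemma}\label{lem:random}
There is a point $q\in X$ such that $\gamma$ is a concatenation of at most $2+4L/w$ arcs that are $d(q,\cdot)$-monotone.
\end{lemma}

\begin{proof}
Let $\Psi(s,u)$ be the point at signed distance $u$ along the geodesic normal to $\gamma$ at $\gamma(s)$. We define $\Psi$ on the open subset of $(0,L)\times\mathbb R$ where this normal segment avoids the singularities. Since $X$ is flat, $\Psi$ is a local isometry. Let $\nu(q)$ be the number of preimages of $q$ with $|u|\le D$. The area formula gives $\int_X\nu\le2LD$. Hence there is a regular point $q\notin\gamma$ with $\nu(q)\le2LD/A=2L/w$.

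If $d(q,\gamma(\cdot))$ has a local minimum, strict or not, at $s\in(0,L)$, then a shortest path from $\gamma(s)$ to $q$ is normal to $\gamma$. So there are at most $\nu(q)$ such parameters. They cut $[0,L]$ into at most $\nu(q)+1$ intervals. A continuous function on an interval with no interior local minimum consists of at most two strictly monotone pieces.
\end{proof}

\subsection{Crossings of two monotone arcs}
Let $\Gamma\subset X$ be compact and connected, and let $f=d(\cdot,\Gamma)$. For $u>0$ the set $\{f<u\}$ is connected. Let $\alpha$ and $\beta$ be $f$-monotone subarcs of $\gamma$ whose parameter intervals have disjoint interiors. Orient both so that $f$ increases. The points $p_1,\dots,p_m$ where they cross occur in the same order on both arcs. The parts of $\alpha$ and $\beta$ between $p_j$ and $p_{j+1}$ form a simple closed curve $c_j$.

\begin{lemma}\label{lem:pair}
There is a set $W\subset\{1,\dots,m-1\}$ such that
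\[
m\le|W|+n+2\qquad\text{and}\qquad\sum_{j\in W}\tau(c_j)\le6\pi .
\]
\end{lemma}

\begin{proof}
Let $\phi_j\in(0,\pi)$ be the angle between the oriented arcs at $p_j$. For $2\le j\le m-1$, the connected set $\{f<f(p_j)\}$ contains $\Gamma$ and misses $c_j$. Let $B_j$ be the disk bounded by $c_j$ that misses this set.

Both arcs arrive at $p_j$ from outside $B_j$, so the angle of $B_j$ at $p_j$ is $\phi_j$. Its angle at $p_{j+1}$ is either $\phi_{j+1}$ or $2\pi-\phi_{j+1}$. In the first case we call $B_j$ a \emph{lens}. Let $W$ be the set of indices in the second case. The Gauss--Bonnet formula gives
\begin{equation}\label{equ:GB}
K(B_j)=\phi_j+\phi_{j+1}\ \text{ for a lens},\qquad 2\pi-K(B_j)=\phi_{j+1}-\phi_j\ \text{ for } j\in W .
\end{equation}

Beyond $p_{j+1}$ the arcs do not meet $c_j$, because $f$ increases along them. They stay outside $B_j$ if $B_j$ is a lens, and inside $B_j$ if $j\in W$. Let $i>j$.
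\begin{itemize}
\item If $B_j$ is a lens, its interior misses $c_i$ and contains points where $f<f(p_i)$. So its interior lies outside $B_i$.
\item If $j\in W$, the connected set $X\setminus B_j$ misses $c_i$ and contains $\Gamma$. So $B_i\subset B_j$.
\end{itemize}
Thus the lenses have disjoint interiors. Each contains a singularity by~\eqref{equ:GB}, so there are at most $n$ lenses. This gives the first inequality.

The disks $B_j$ with $j\in W$ are nested, so $2\pi-K(B_j)$ is nondecreasing on $W$. We can therefore split $\{2,\dots,m-1\}$ into two intervals $J$ such that this quantity does not change sign on $W\cap J$. For a lens, $|\phi_{j+1}-\phi_j|\le K(B_j)$. Telescoping the differences $\phi_{j+1}-\phi_j$ over $J$, we find
\[
\sum_{j\in W\cap J}\tau(c_j)=\Big|\sum_{j\in W\cap J}(\phi_{j+1}-\phi_j)\Big|\le\pi+\sum_{j\in J\setminus W}K(B_j).
\]
The sum over the two intervals is at most $2\pi+K(X)=6\pi$.
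\end{proof}

\subsection{Tips}

\begin{definition}
A \emph{tip} is a disk $T$ with $|\partial T|\le w/10$ and $0\le2\pi-K(T)\le1/2$.
\end{definition}

\begin{lemma}\label{lem:cap}
Let $T$ be a tip and let $\theta=\tau(\partial T)$. Then $\theta\ge8A/(5D^2)$. Moreover, there is a simple geodesic loop with a convex face $U$ such that every point within distance $w/20$ of $T$ lies in $U$, at distance at least $w/(4\theta)$ from $\partial U$.
\end{lemma}

\begin{proof}
Let $V$ be the disk complementary to $T$, so that $K(V)=2\pi+\theta$. By~\eqref{equ:area},
\[
\Area(T)\le A/10,\qquad\Area(V)\le A/10+\theta D^2/2 .
\]
Adding these gives the bound on $\theta$.

Let $g=d(\cdot,T)$. Choose regular levels for $V$ with
\[
0.74\,w/\theta<t_1<0.75\,w/\theta,\qquad t_1-0.45\,w<t_0<t_1-0.43\,w .
\]
Note that $t_1>1.48\,w$. By Lemma~\ref{lem:parallel}, each regular level $t\le t_1$ of $g$ has length at most $w/10+\theta t_1\le0.85\,w$.

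We claim that some component $Y$ of $\{g\ge t_1\}$ has $K(Y)>2\pi$. Otherwise~\eqref{equ:area} shows that $\{g\ge t_1\}$ has area at most $0.85\,w\max\{D-t_1,0\}$. The set $\{0<g<t_1\}$ has area at most $0.85\,w\min\{t_1,D\}$. Together with $T$ this gives $A\le0.95\,A$, which is absurd.

The boundary of the component of $\{g\ge t_0\}$ that contains $Y$ is non-contractible in the annulus $X\setminus(T\cup Y)$, and has length at most $0.85\,w$. Fix a point $x$ on it. All loops at $x$ of length at most $0.85\,w$ lie in the compact set $\{|g-t_0|\le0.425\,w\}$, which is contained in the annulus. Hence there is a shortest non-contractible loop $\sigma$ based at $x$, and it is a trajectory.

The loop $\sigma$ is simple, by the usual argument. Suppose that $\sigma=\sigma_1\sigma_2\sigma_3$ with $\sigma_2$ a proper closed subloop and, say, $|\sigma_1|\le|\sigma_3|$. Then $\sigma_1\sigma_3$ is contractible, so $\sigma_1\sigma_2\sigma_1^{-1}$ is non-contractible and no longer than $\sigma$. If $\sigma_1$ is trivial, this contradicts minimality. Otherwise this loop is a trajectory that runs through $\sigma_1$ in both directions, which is impossible.

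Let $U$ be the face of $\sigma$ that contains $T$. The other face contains $Y$, so $K(U)<2\pi$. By the Gauss--Bonnet formula the only corner of $U$ has angle less than $\pi$. Finally, $g\ge t_1-0.875\,w$ on $\sigma$. A point with $g\le w/20$ therefore lies in $U$, and its distance from $\sigma$ is at least
\[
0.74\,w/\theta-0.925\,w\ge w/(4\theta),
\]
because $\theta\le1/2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:nogap} and~\ref{thm:main}}\label{sec:lower}

By Lemma~\ref{lem:generic} we may assume that $\gamma$ is generic. We set
\[
L=|\gamma|,\qquad\xi=L/w=DL/A,\qquad Z=(1+3\xi)^2 .
\]

\subsection{Three types of crossings}
Let $\mathcal T$ be the set of tips whose boundary lies in the image of $\gamma$. This set is finite. Choose $T_1\in\mathcal T$ with boundary of least defect and, subject to that, with largest area. Choose $T_2$ by the same rule among the members of $\mathcal T$ disjoint from $T_1$. Put $\theta_i=\tau(\partial T_i)$ for $i=1,2$, and $\theta_0=1/2$.

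A point has \emph{type $1$} if it is within distance $w/20$ of $T_1$. It has \emph{type $2$} if it is within distance $w/20$ of $T_2$ and does not have type $1$. All other points have \emph{type $0$}. If $T_1$ or $T_2$ does not exist, there are no points of that type. Let $S_i$ be the number of crossings of $\gamma$ located at points of type $i$.

\begin{lemma}\label{lem:types}
Let $c$ be a simple closed curve in the image of $\gamma$, with $|c|\le w/10$, that passes through a point of type $i$. Then $\tau(c)\ge\theta_i$.
\end{lemma}

\begin{proof}
We may assume $\tau(c)\le1/2$, so that $c$ bounds some $T\in\mathcal T$.

Suppose that $T$ meets $T_1$. Then $c$ meets $T_1$. Otherwise $T_1\subset\Int T$, so $\tau(c)\le\theta_1$ and $T$ has larger area than $T_1$, contrary to the choice of $T_1$. Hence all points of $c$ have type $1$, and $\tau(c)\ge\theta_1$.

Suppose that $T$ misses $T_1$. Then $T_2$ exists and $\tau(c)\ge\theta_2\ge\theta_1$. Three disjoint tips would have total $K$ at least $6\pi-3/2>4\pi$, so $T$ meets $T_2$. As before, $c$ meets $T_2$. Hence no point of $c$ has type $0$.
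\end{proof}

\begin{lemma}\label{lem:count}
Let $f$ be the distance to a compact connected set. Consider $N\ge1$ subarcs of $\gamma$ that are $f$-monotone and whose parameter intervals have disjoint interiors. The number of crossings of type $i$ between them is at most
\[
\binom N2\Big(n+2+\frac{6\pi}{\theta_i}\Big)+10(N-1)\xi .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pair} to two of the arcs, $\alpha$ and $\beta$. At most $n+2$ points $p_j$ have $j\notin W$. At most $10(|\alpha|+|\beta|)/w$ indices have $|c_j|>w/10$. Every remaining point $p_j$ of type $i$ has $j\in W$ and $\tau(c_j)\ge\theta_i$, by Lemma~\ref{lem:types}. So there are at most $6\pi/\theta_i$ such points. Now sum over all pairs of arcs.
\end{proof}

\subsection{Crossings away from the tips}
Apply Lemma~\ref{lem:count} to the $N\le2+4\xi$ arcs of Lemma~\ref{lem:random}. Each arc is injective, so every crossing involves two different arcs. Since $\binom N2\le(1+2\xi)(1+4\xi)\le Z$, we obtain
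\begin{equation}\label{equ:S0}
S_0\le(n+2+12\pi)Z+10\xi(1+4\xi)\le(n+45)Z .
\end{equation}

\subsection{Crossings near a tip}
Let $i\in\{1,2\}$ and $\theta=\theta_i$. Let $U$ be the convex face that Lemma~\ref{lem:cap} gives for $T_i$, and let $f=d(\cdot,X\setminus U)$. A \emph{deep passage} is the closure of a component of $\gamma^{-1}(U)$ on which $f\circ\gamma$ takes a value at least $w/(4\theta)$. Both parameters of a crossing of type $i$ belong to deep passages.

A deep passage has length at least $w/(4\theta)$ for each of its ends that lies on $\partial U$. Only the ends $0$ and $L$ can fail to lie there. So the number $M$ of deep passages satisfies
\[
M\le1+2\theta\xi .
\]

By Lemma~\ref{lem:concave}, $f\circ\gamma$ is concave on each deep passage. The passage therefore consists of at most two $f$-monotone arcs and at most one open interval on which $f\circ\gamma$ is constant. Such an interval crosses each monotone arc at most once. No crossing has both parameters in such intervals, since a shortest path to $\partial U$ would be perpendicular to both strands. These intervals thus account for at most $2M^2$ crossings.

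Apply Lemma~\ref{lem:count} to the monotone arcs, of which there are at most $2M$. Using $\binom{2M}2\le(1+3\theta\xi)^2$ and $8A/(5D^2)\le\theta\le1/2$, we get
\begin{equation}\label{equ:Si}
\begin{aligned}
S_i&\le(1+3\theta\xi)^2\Big(n+2+\frac{6\pi}\theta\Big)+10\xi(1+4\theta\xi)+2(1+2\theta\xi)^2\\
&\le(n+2)Z+\frac{6\pi}\theta+2+(36\pi+14)\xi+(27\pi+22)\xi^2\\
&\le(n+24)Z+12D^2/A .
\end{aligned}
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:nogap}]
By~\eqref{equ:S0} and~\eqref{equ:Si},
\[
\iota(\gamma,\gamma)=S_0+S_1+S_2\le(3n+93)Z+24D^2/A .
\]
Since $n\ge3$, we have $3n+93\le34n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A=1$, Theorem~\ref{thm:nogap} gives
\[
\sqrt{\iota(\gamma,\gamma)}\le\sqrt{34n}\,(1+3D|\gamma|)+\sqrt{24}\,D .
\]
By Lemma~\ref{lem:diameter}, $D\le\sqrt{2/(\pi\delta)}$. Since $3\sqrt{68/\pi}<14$ and $\sqrt{48/\pi}<4$, inequality~\eqref{equ:main2} follows.

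If $\gamma$ is a regular closed geodesic, run through it $N$ times, starting at a point where there is no crossing. The resulting trajectory has length $N|\gamma|$ and $N^2\iota(\gamma,\gamma)$ crossings. Apply~\eqref{equ:main} to it, divide by $N$, and let $N\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

In this section $A=1$ and the curvature gap is at least $\delta>0$.

\subsection{Tied trajectories}
We call a trajectory $\gamma:[a,b]\to X$ \emph{tied} if both $\gamma(a)$ and $\gamma(b)$ belong to $\gamma((a,b))$. Some strand passes straight through each point of its image, so all faces of the image are convex. The next lemma adapts the classical proof that two closed geodesics on a positively curved sphere intersect.

\begin{lemma}\label{lem:tied}
Any two tied trajectories intersect.
\end{lemma}

\begin{proof}
Suppose that their images $G$ and $G'$ are disjoint. Let $F$ be the face of $G$ containing $G'$, and let $F'$ be the face of $G'$ containing $G$. The connected set $X\setminus F$ contains $G$ and misses $G'$, so it lies in $F'$. Thus $K(F)+K(F')\ge4\pi$. But $K(F)\le2\pi$ and $K(F')\le2\pi$, and the gap excludes equality.
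\end{proof}

\subsection{Simple trajectories}

\begin{prop}\label{prop:simple}
An injective generic trajectory has length at most $\sqrt{72/(\pi\delta)}<5/\sqrt\delta$.
\end{prop}

\begin{proof}
Extend the trajectory forwards until it first meets itself, and then backwards in the same way. Both extensions stop, by Theorem~\ref{thm:FT}. We obtain a tied trajectory $\gamma:[a,b]\to X$ that is injective on $(a,b)$, and it suffices to bound $L=b-a$. The image $G$ has Euler characteristic $-1$, so it has three faces, all convex. Let $f=d(\cdot,G)$.

\emph{Step 1: rungs.} By Lemma~\ref{lem:concave} and compactness, $f$ is piecewise affine. The cut locus of $G$, which is the closure of the set of points with several shortest paths to $G$, is a finite graph with straight edges. All but finitely many of its points $z$ are regular and have exactly two shortest paths to $G$. We call the union of these two paths the \emph{rung} at $z$. If the paths make an angle $\omega\in(0,\pi]$ at $z$, we call $\pi-\omega$ the \emph{bend} of the rung. A rung meets $G$ only at its two feet $\gamma(s),\gamma(s^*)$, where $a<s\le s^*<b$. At each foot it arrives perpendicularly, from the left or from the right. Together with $\gamma([s,s^*])$ it forms a simple closed curve $c$.

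If the rung has one left foot and one right foot, the turns of $c$ at the feet cancel. By the Gauss--Bonnet formula the bend equals $\tau(c)$, which is at least $2\pi\delta$.

If both feet are on the left, let $V$ be the disk bounded by $c$ that lies to the left of $\gamma([s,s^*])$. It has right angles at the feet, so the bend equals $|K(V)-\pi|$. The two remaining parts of $\gamma((a,b))$ start outside $V$ and do not meet $c$. Hence $\Int V$ misses $G$. A rung with two right feet gives a disk $V'$ with the corresponding properties.

We claim that $V$ and $V'$ have disjoint interiors. From a point of the first rung outside $G$, every shortest path to $G$ arrives from the left. For the second rung, every such path arrives from the right. So the rungs are disjoint outside $G$. Each of them leaves $G$ outside the disk of the other, and therefore stays outside it. Thus the interior of each disk misses the boundary of the other, and the disks are different. This proves the claim. It follows that $|K(V)+K(V')-2\pi|\ge2\pi\delta$, so the two bends add up to at least $2\pi\delta$.

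After reversing $\gamma$ if necessary, we conclude that \emph{every rung with a left foot has bend at least $\pi\delta$}.

\emph{Step 2: area.} For $s\in(a,b)$, let $h(s)$ be the largest length for which the left normal segment at $\gamma(s)$ is a shortest path to $G$. These segments have disjoint interiors, so $\int_a^bh\le1$. For all but finitely many $s$, the segment ends at the middle point of a rung, with angle $\omega(s)\le\pi(1-\delta)$. The function $h$ is piecewise affine. Since the cut locus bisects the angle of the rung, $|h'(s)|=\cot(\omega(s)/2)$. By convexity of the tangent and $\delta\le1/3$,
\[
\frac1{|h'(s)|}=\tan\frac{\omega(s)}2\le\frac{\omega(s)}{\pi(1-\delta)}\cot\frac{\pi\delta}2\le\frac{3\,\omega(s)}{\pi^2\delta}.
\]

For almost every $u>0$, the set $\{f\ge u\}$ is a polygonal region. By Lemma~\ref{lem:concave}, its corners are convex and it has at most three components. By the Gauss--Bonnet formula, its exterior angles add up to at most $6\pi$. Each $s$ with $h(s)=u$ gives a corner with exterior angle $\omega(s)$, and each corner arises from at most two values of $s$. Hence
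\[
\sum_{h(s)=u}\frac1{|h'(s)|}\le\frac{3\cdot12\pi}{\pi^2\delta}=\frac{36}{\pi\delta}.
\]
Integrating in $u$, we see that the set $\{h\le u\}$ has measure at most $36u/(\pi\delta)$. Therefore
\[
1\ge\int_a^bh\ge\int_0^\infty\max\Big\{L-\frac{36u}{\pi\delta},\,0\Big\}\,du=\frac{\pi\delta L^2}{72}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:generic} we may assume that $\gamma$ is generic. It contains $M=\lfloor|\gamma|\sqrt\delta/10\rfloor$ consecutive pieces of length $10/\sqrt\delta$. By Proposition~\ref{prop:simple}, each piece has a crossing $a<a'$ in the interior of its first half and a crossing $b'<b$ in the interior of its second half. The subarc $\gamma|_{[a,b]}$ is tied. By Lemma~\ref{lem:tied}, any two pieces cross. Thus
\[
\iota(\gamma,\gamma)\ge\binom M2+2M,
\]
and so $(M+1)^2\le2\iota(\gamma,\gamma)+1$. Since $|\gamma|<10(M+1)/\sqrt\delta$, the theorem follows.
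\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

The \emph{normalized length} of a curve is its length divided by $\sqrt{\Area(X)}$. A vertex of a convex polygon $P$ with exterior angle $\eta$ has curvature $\eta/\pi$ in the double $X_P$.

\subsection{Examples}
Let $0<\delta\le1/8$.

\begin{Ex}\label{ex:gallery}
Let $n\ge3$ and $m=n-2$. Put
\[
\phi_1=\dots=\phi_{m-1}=\pi\delta/m,\qquad\phi_m=2\pi\delta,\qquad\Theta=\phi_1+\dots+\phi_m<3\pi\delta .
\]
Take a plane polygonal path $z_0z_1\cdots z_{m+1}$ of length $1$ that turns left by $\phi_j$ at $z_j$. The part from $z_0$ to $z_m$ may be as short as we wish.

Draw the lines perpendicular to the path at $z_0$ and $z_{m+1}$, and the external bisectors of the path at $z_1,\dots,z_m$. Since $\Theta<\pi/2$, each of these $n$ lines meets the path in one point and has the rest of it on one side. The corresponding half-planes intersect in a convex $n$-gon $P$, and the path is a billiard path in $P$. The lines at $z_0$ and $z_{m+1}$ meet at a vertex $o$ of angle $\Theta$. The curvatures of $X_P$ are
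\[
1-\frac\Theta\pi\ \text{ at }o,\qquad\frac12+\frac{\phi_1}{2\pi},\qquad\frac12+\frac{\phi_m}{2\pi},\qquad\frac{\phi_j+\phi_{j+1}}{2\pi}\quad(1\le j<m).
\]

To estimate the gap it suffices, by passing to complements, to consider sets of vertices that do not contain $o$. If such a set contains both neighbors of $o$, its curvature is at least $1+\delta$. Otherwise its curvature is at most $1/2+\Theta/\pi\le1-\delta$. So the gap is at least $\delta$.

Each end of the path is at distance at least $\cos\Theta$ from the line at the other end. Hence $|oz_0|$ and $|oz_{m+1}|$ are at least $\cot\Theta$. Since $P$ contains the triangle $oz_0z_{m+1}$,
\[
\Area(X_P)\ge\frac{\cos^2\Theta}{\sin\Theta}\ge\frac{\cos^2(3\pi/8)}{3\pi\delta}\ge\frac1{65\delta}.
\]
The sphere $X_P$ carries the following trajectories.
\begin{enumerate}
\item[(a)] The path, followed forwards and then backwards, lifts to a regular closed geodesic of length $2$. It covers each segment once in each copy of $P$, and it crosses itself exactly at $z_1,\dots,z_m$. So it has $n-2$ crossings and normalized length at most $17\sqrt\delta$.
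\item[(b)] The subarc of this geodesic from just before $z_m$, through $z_0$, to just after $z_m$ has $n-2$ crossings. Its normalized length can be made arbitrarily small.
\item[(c)] The cone angle at $o$ is $2\Theta<6\pi\delta$. There are arbitrarily short trajectories near $o$ that subtend an angle arbitrarily close to $\pi$ at $o$ and are symmetric about their closest point to $o$. They have a crossing for each positive integer $j$ with $2\Theta j<\pi$; compare~\cite[Section~3]{FT}. This gives at least $\lfloor1/(6\delta)\rfloor\ge1/(12\delta)$ crossings.
\end{enumerate}
\end{Ex}

\begin{Ex}\label{ex:long}
Let $n\ge4$ and $\phi=2\pi\delta\le\pi/4$. In the upper half-plane, take the isosceles triangle with base $[-1,1]\times\{0\}$ and base angles $(\pi-\phi)/2$. The perpendiculars from the origin to the two lateral sides form a billiard path of height at most $\phi/2$.

The line $y=2\phi+x\tan\phi$ passes below the apex, and for $|x|\le1$ it lies above the height $\phi/2$. The part of the triangle below this line is a quadrilateral that contains the path and has area at most $4\phi$. Its double has curvatures
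\[
\tfrac12+\delta,\qquad\tfrac12+\delta,\qquad\tfrac12+\delta,\qquad\tfrac12-3\delta,
\]
so its gap is $2\delta$. The path lifts to a regular closed geodesic with one crossing and with normalized length at least
\[
\frac{4\cos(\pi\delta)}{\sqrt{16\pi\delta}}>\frac{0.52}{\sqrt\delta}.
\]
Replace the top side by a sufficiently close convex polygonal line with $n-3$ edges and the same endpoints. The double now has $n$ singularities and gap at least $\delta$. It carries a regular closed geodesic with one crossing and normalized length at least $\frac12\delta^{-1/2}$.
\end{Ex}

\subsection{From closed geodesics to saddle connections}

\begin{lemma}\label{lem:cylinder}
Let $\gamma$ be a regular closed geodesic of length $\ell$ with $m\ge1$ crossings. There are saddle connections $\sigma_N$ with $|\sigma_N|=N\ell+O(1)$ and $\iota(\sigma_N,\sigma_N)=mN^2+O(N)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
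The maximal family of closed geodesics parallel to $\gamma$ gives a local isometry $\Pi$ from a strip $S=\mathbb R\times(0,H)$ to the regular part of $X$. It is invariant under the horizontal translation $T$ by $\ell$. The height $H$ is finite, because every point is within distance $D$ of a singularity. By maximality, the two boundary lines contain points $e$ and $e'$ that map to singularities. Let $\tilde\sigma_N$ be the open segment from $e$ to $T^Ne'$. Its image is a saddle connection $\sigma_N$ of length $N\ell+O(1)$.

If $\Pi(z)=\Pi(z')$, there is a unique plane isometry $R$ with $Rz=z'$ and $\Pi\circ R=\Pi$ near $z$. This identity extends to the convex set $S\cap R^{-1}S$. If $R$ preserves the horizontal direction, its linear part is $\pm1$, and it produces no crossing of $\gamma$ or of $\sigma_N$. Otherwise $S\cap R^{-1}S$ is a parallelogram, in which the horizontal lift of $\gamma$ meets its image under $R^{-1}$ exactly once. Up to composition with powers of $T$ on either side, the isometries of this second kind therefore correspond to the $2m$ ordered crossings of $\gamma$.

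Fix representatives $R_1,\dots,R_{2m}$. The ordered crossings of $\sigma_N$ correspond to the triples $(r,i,j)$ such that $T^{-i}\tilde\sigma_N$ meets $R_r^{-1}T^{-j}\tilde\sigma_N$. The $2m$ parallelograms are bounded, so there is a constant $C$ with the following properties. If $i,j\in[C,N-C]$, the two segments join the two different pairs of opposite sides of the parallelogram, and so they meet once. If $i$ or $j$ lies outside $[-C,N+C]$, they do not meet. So there are $2mN^2+O(N)$ triples.
\end{proof}

\subsection{Three singularities}

\begin{prop}\label{prop:three}
Let $X$ be a unit area convex flat cone sphere with three singularities. Its saddle connections satisfy $|\gamma|\le90\sqrt{\iota(\gamma,\gamma)}+O(1)$, where the implied constant depends on $X$.
\end{prop}

\begin{proof}
The sphere is the double of a triangle $x_1x_2x_3$, and its gap is positive. Let $\alpha_i$ be the angle at $x_i$, with $\alpha_3$ the largest. Let $c=|x_1x_2|$, and let $h$ be the length of the altitude from $x_3$. Then $ch=1$ and $h\le1$, and $\alpha_i\ge h/c$ for $i=1,2$.

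The doubled altitude is a loop $\lambda$ at $x_3$, which we parameterize by $[0,1]$. It cuts $X$ into cones $C_1,C_2$ with apexes $x_1,x_2$. The universal cover of $C_i\setminus\{x_i\}$ is an infinite fan of isosceles triangles with apex angle $2\alpha_i$ and base $2h$. Its boundary is parameterized by $\mathbb R$, with the lifts of $x_3$ at the integers.

Apart from two end pieces of bounded length, $\lambda$ cuts $\gamma$ into $N$ chords, which lie alternately in $C_1$ and $C_2$. A chord lifts to a segment joining the ends of an interval of $\mathbb R$. Suppose that this interval contains $\mu+1$ integers, where $\mu\ge0$. Then the interval is longer than $\mu$, and the chord has length at most $2h(\mu+2)$. Also $2\alpha_i\mu<\pi$, so $\mu\le\pi c/(2h)$. If $\Sigma_i$ is the sum of $\mu$ over the chords in $C_i$, then
\begin{equation}\label{equ:three}
|\gamma|\le2h(\Sigma_1+\Sigma_2)+4hN+O(1).
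\end{equation}

Two lifted chords cross if their endpoints interlace. For two chords in the same cone, the shorter interval contains at least $\min\{\mu,\mu'\}$ integer translates of each endpoint of the longer one. So the number of crossings between the chords is at least $2\min\{\mu,\mu'\}\ge4h\mu\mu'/(\pi c)$. Summing over pairs gives $\iota(\gamma,\gamma)\ge\frac{2h}{\pi c}\Sigma_i^2-\Sigma_i$. Hence
\begin{equation}\label{equ:three1}
h\Sigma_i\le\sqrt{\pi\,\iota(\gamma,\gamma)/2}+O(1).
\end{equation}

Next we show that seven consecutive chords never form an injective arc. Suppose that they do, and let $y_0,\dots,y_7\in(0,1)$ be their successive endpoints on $\lambda$. Let $I_j$ be the interval between $y_j$ and $y_{j+1}$. A lift of the corresponding chord misses its own translates, so we may take it to join $\max I_j$ to $1+\min I_j$. It cuts off a triangle at $x_3$ with angle $\pi-2\alpha_i$. Since the chords are disjoint, the intervals $I_{j-1}$ and $I_{j+1}$ are nested.

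If $y_j$ is a local extremum of the sequence, the triangles of the two chords at $y_j$ share a side, and their angles at $x_3$ add up in the unfolding. Three consecutive local extrema would give a straight segment that subtends the angle $4\alpha_3>\pi$, which is impossible. On the other hand, if $y_{j+1}\notin I_{j-1}$, then $I_{j+1}\supset I_{j-1}$. In that case $y_{j+1}$ is a local extremum and $y_{j+2}\notin I_j$. By induction, once a term fails to be a local extremum, all later terms up to $y_6$ are local extrema. So at most one of $y_1,\dots,y_6$ fails, and three consecutive ones are local extrema. This is a contradiction.

Consequently, any fourteen consecutive chords contain a tied subarc. Thus $\gamma$ has $\lfloor N/15\rfloor$ tied subarcs with disjoint parameter intervals. They meet pairwise by Lemma~\ref{lem:tied}, and they do so transversally because $\gamma$ is not periodic. Therefore $N\le15\sqrt{2\iota(\gamma,\gamma)}+O(1)$. Substitute this and~\eqref{equ:three1} into~\eqref{equ:three}, and note that $4\sqrt{\pi/2}+60\sqrt2<90$.
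\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) The upper bound follows from~\eqref{equ:main2}. Parts (b) and (c) of Example~\ref{ex:gallery} give $I(n,\delta,L)\ge\max\{n/3,1/(12\delta)\}$ for every $L>0$. This suffices when $L\le17\sqrt\delta$, because then $nL^2/\delta\le289n$. For larger $L$, run through the geodesic of part (a) $N=\lfloor L/(17\sqrt\delta)\rfloor$ times. This gives
\[
I(n,\delta,L)\ge(n-2)N^2\ge\frac{nL^2}{3\cdot34^2\,\delta}.
\]

(2) By Theorem~\ref{thm:upper}, $\iota(\gamma,\gamma)\to\infty$ as $|\gamma|\to\infty$. So the lower bound follows from Theorem~\ref{thm:main}. Example~\ref{ex:gallery}(a) and Lemma~\ref{lem:cylinder} give $c^{sc}(n,\delta)\le17\sqrt{\delta/(n-2)}\le30\sqrt{\delta/n}$.

(3) For $n\ge4$, the upper bound follows from Theorem~\ref{thm:upper}, and the lower bound from Example~\ref{ex:long} and Lemma~\ref{lem:cylinder}. For $n=3$, the upper bound follows from Proposition~\ref{prop:three}. The lower bound follows from Theorem~\ref{thm:main} applied to the double of an equilateral triangle, which has gap $1/3$ and arbitrarily long saddle connections.
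\end{proof}

\end{document}
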